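\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{relatedwork}{Related work}

\DeclareMathOperator{\C}{C}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{[0,1]}
\newcommand{\x}{\overline{x}}
\newcommand{\y}{\overline{y}}
\newcommand{\z}{\overline{z}}
\newcommand{\e}{\overline{e}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
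\renewcommand{\phi}{\varphi}

\title[Beth definability over a linear continuum]{Beth definability over a linear continuum:\\ a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reggio proved that an infinitary extension $\vDash_\Delta$ of {\L}ukasiewicz logic has the Beth definability property, and that this is a form of the Stone-Weierstrass Theorem. We determine all the equational logics with the Beth property whose truth values form a connected chain and whose connectives are continuous and include minimum and maximum. The Beth property holds exactly when the chain is compact and the connectives satisfy the Stone-Weierstrass Theorem. In that case the chain is the real unit interval, and the definable functions are the continuous functions that are idempotent on a certain closed set. In particular, $\vDash_\Delta$ is the only such logic with two distinct constants.
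\end{abstract}

\maketitle

\section{Introduction}
A logic has the Beth definability property if a variable whose value is determined, in the models of a theory, by the values of some other variables is always given by a term in those variables. Reggio~\cite{Reggio} established this property for the equational logic $\vDash_\Delta$ of the \emph{standard $\delta$-algebra}, which is the interval $\I$ with the constant $0$ and the operations
\[
a\oplus b=\min\{1,a+b\},\qquad \neg a=1-a,\qquad \delta(a_1,a_2,\ldots)=\sum_{i=1}^\infty \frac{a_i}{2^i}.
\]
He also showed that his theorem and the Stone-Weierstrass Theorem can each be deduced from the other.

In that result, both the truth values and the connectives are chosen in advance. We show that the equivalence between Beth definability and the Stone-Weierstrass Theorem holds throughout a large class of logics, and we find all the members of the class that have these properties.

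A \emph{linear continuum} is a totally ordered set with at least two elements that is connected in its order topology. It need not be compact or metrisable. A \emph{continuous chain} is an algebra $A$ on a linear continuum such that minimum $\wedge$ and maximum $\vee$ are term functions and all operations are continuous for the product topology. There may be any number of operations, of any finite or infinite arities. For a set of equations $\Sigma\cup\{\sigma\}$, we write $\Sigma\vDash_A\sigma$ if every assignment in $A$ that satisfies $\Sigma$ satisfies $\sigma$. For the standard $\delta$-algebra, this relation is $\vDash_\Delta$, see~\cite[\S 3]{Reggio}.

\begin{theorem}\label{t:main}
The following statements are equivalent for any continuous chain $A$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{m:beth} $\vDash_A$ has the Beth definability property.
\item\label{m:proj} $\vDash_A$ has the projective Beth definability property.
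\item\label{m:es} Epimorphisms are surjective in the category $\ISP(A)$ of algebras that embed in a power of $A$.
\item\label{m:sw} $A$ is compact, and the following Stone-Weierstrass Theorem holds. Let $X$ be a compact Hausdorff space and $B$ a subalgebra of $\C(X,A)$ that separates points. Then $B$ contains every $f\in\C(X,A)$ that takes the common value of the members of $B$ at each point where they all agree.
\item\label{m:class} There are an order isomorphism $A\cong\I$ and a closed set $E\subseteq\I$ such that, for every non-empty set of variables $\x$, the term functions are precisely the continuous functions $f\colon\I^{\x}\to\I$ with $f(e,e,\ldots)=e$ for all $e\in E$.
\end{enumerate}
\end{theorem}

Say that two continuous chains are \emph{equivalent} if some order isomorphism between them matches their term functions.

\begin{corollary}\label{c:main}
The following statements hold:
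\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{c:unique} Let $A$ be a continuous chain with no one-element subalgebra, e.g.\ one with two distinct constants. Then $\vDash_A$ has the Beth property if, and only if, $A$ is equivalent to the standard $\delta$-algebra.
\item\label{c:count} Up to equivalence, there are exactly $2^{\aleph_0}$ continuous chains whose logic has the Beth property. Each can be presented by six finitary operations and one operation of countable arity, and none by finitary operations alone.
\item\label{c:variety} If $A$ is a continuous chain and $\vDash_A$ has the Beth property, then $\ISP(A)$ is a variety.
\end{enumerate}
\end{corollary}

The `if' part of~\ref{c:unique} is Reggio's theorem. The `only if' part says that Beth definability characterises his logic. No arithmetic, negation or limit operation is assumed, and even the real numbers are recovered from the Beth property. For instance, no continuous expansion of the lattice $\R$ has this property.

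\begin{remark}
The substance of Theorem~\ref{t:main} is the implication \ref{m:beth}$\Rightarrow$\ref{m:class}. In $\vDash_\Delta$, every closed subset of a cube is defined by equations, so every continuous function has an implicit definition. For an arbitrary continuous chain, the only equations known at the outset are those of lattices. The Beth property has to be applied several times before the relevant graphs are seen to be definable at all.
\end{remark}

Section~\ref{s:prel} fixes the logical setting. In Section~\ref{s:maltsev} we study continuous Mal'tsev operations on linear continua, proving a rigidity property of their homomorphisms and a finite generation theorem. Section~\ref{s:logics} constructs the logics that occur in the classification. Theorem~\ref{t:main} and Corollary~\ref{c:main} are proved in Section~\ref{s:beth}.

\begin{relatedwork}
The operation $\delta$ is due to Isbell~\cite{Isbell}, and the variety $\Delta$ to Marra and Reggio~\cite{MR}. Iovino~\cite{Iovino} has extended Reggio's correspondence in a different direction, relating a Stone-Weierstrass Theorem for separable metric spaces to an approximate Beth property of a particular infinitary real-valued logic. Other infinitary varieties akin to $\Delta$ arise from compact ordered spaces~\cite{HNN,Abbadini}, metric compact Hausdorff spaces~\cite{AH} and metrically complete $\ell$-groups~\cite{AMS}. For Stone-Weierstrass conditions in general duality theory, see Hofmann~\cite{Hofmann}.

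Interpolation and definability in finitary many-valued logics are studied in~\cite{BV,Montagna,Caicedo}. Those results concern different consequence relations: $\vDash_A$ is evaluated in the single algebra $A$, for arbitrary infinite theories. The link between Beth properties and epimorphisms is classical~\cite{BH}. General theories of \emph{Beth companions}, which enforce definability in finitary settings, are developed in~\cite{CKM,DR}. We know of no earlier classification that ranges over all continuous connectives.
\end{relatedwork}

\begin{notation}
Algebras and subalgebras are non-empty. The subalgebra generated by $S$ is $\gen{S}$, and $\C(X,A)$ is the algebra of continuous functions $X\to A$ with pointwise operations. A term and its term function are denoted by the same letter. An inequality $s\leq t$ stands for the equation $s\wedge t\approx s$. A tuple with constant value $e$ is written $\e$.
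\end{notation}

\section{Preliminaries and background}\label{s:prel}

\subsection{Topological facts}
A linear continuum is densely ordered, its non-empty bounded subsets have suprema and infima, its intervals are connected, and its intervals $[a,b]$ are compact. By Cantor's characterisation of the real line, a compact separable linear continuum is order isomorphic to $\I$. Besides these facts and the Tietze Extension Theorem, we use two classical results.

\begin{theorem}[Stone {\cite[Theorem~1]{Stone}}]\label{t:stone}
Let $X$ be a compact Hausdorff space, $L$ a non-empty sublattice of $\C(X,\R)$, and $f\in\C(X,\R)$. If, for all $u,v\in X$, some member of $L$ agrees with $f$ at $u$ and $v$, then $f$ is a uniform limit of members of $L$.
\end{theorem}

\begin{theorem}[Noble~\cite{Noble}; see also~\cite{Engelking}]\label{t:noble}
A Hausdorff space all of whose powers are normal is compact.
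\end{theorem}

\subsection{Algebraic sets and definability}
Let $A$ be a continuous chain and $\x$ a non-empty set of variables. A subset of $A^{\x}$ is \emph{algebraic} if it is the set of solutions of a set of equations. Term functions are continuous, so algebraic sets are closed. We say that a point $w$ is \emph{separated} from a set $X\subseteq A^{\x}$ if some equation holds throughout $X$ and fails at $w$. Thus, $X$ is algebraic precisely when every point outside $X$ is separated from it.

Define
\[
E(A)\coloneqq\{e\in A\mid \{e\}\text{ is a subalgebra}\}\quad\text{and}\quad D\coloneqq\{\e\mid e\in E(A)\}\subseteq A^{\x}.
\]
We use the letter $D$ in every power of $A$. The set $E(A)$ consists of the common fixed points of the unary term functions, so $E(A)$ and $D$ are closed. For $e\in E(A)$, every term satisfies $t(\e)=e$. Hence every algebraic set contains $D$.

\begin{definition}
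The logic $\vDash_A$ has the \emph{projective Beth property} if the following holds for every set of equations $\Sigma(\x,\z,y)$ with $\x\neq\emptyset$: if any two solutions of $\Sigma$ that agree on $\x$ agree on $y$, then $\Sigma\vDash_A y\approx t$ for some term $t(\x)$. The \emph{Beth property} is the case $\z=\emptyset$. If, in addition, only finite sets $\x$ are considered, we speak of the \emph{Beth property in finitely many variables}.
\end{definition}

This Beth property is the one used in~\cite{Reggio}. The restriction $\x\neq\emptyset$ makes no difference if the language has a constant, since the constant can be substituted for a dummy variable. The next lemma records two standard consequences.

\begin{lemma}\label{l:beth}
Suppose that $\vDash_A$ has the Beth property.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{b:tuple} A partial function from $A^{\x}$ to $A^n$, with $n$ finite, whose graph is algebraic is the restriction of an $n$-tuple of term functions.
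\item\label{b:gen} Let $S\subseteq A$ be non-empty and $F\subseteq A$ finite. If any two homomorphisms $\gen{S\cup F}\to A$ that agree on $S$ agree on $F$, then $F\subseteq\gen{S}$.
\end{enumerate}
If $\x$, respectively $S$, is finite, the Beth property in finitely many variables suffices.
\end{lemma}
\begin{proof}
(a) Let $\Sigma(\x,y_1,\ldots,y_n)$ define the graph. By the Beth property, on this graph $y_n$ equals a term $t(\x,y_1,\ldots,y_{n-1})$. Substituting $t$ for $y_n$ in $\Sigma$ gives equations that define the graph of the first $n-1$ components. Now use induction on $n$.

(b) Enumerate $S$ by variables $\x$ and $F$ by variables $\y$, and take all the equations satisfied by the resulting tuple. Their solutions are the images of this tuple under the homomorphisms $\gen{S\cup F}\to A$. By assumption, they form the graph of a partial function, so~(a) applies.
\end{proof}

\section{Mal'tsev operations on linear continua}\label{s:maltsev}
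A \emph{Mal'tsev operation} is a ternary operation $p$ such that
\[
p(a,a,b)=b=p(b,a,a)\quad\text{for all }a,b.
\]
Such operations enter through relative complements in distributive lattices, which are a standard example of an implicit definition (cf.~\cite{CKM}).

\begin{lemma}\label{l:maltsev}
If $A$ is a continuous chain and $\vDash_A$ has the Beth property in finitely many variables, then some term function of $A$ is a Mal'tsev operation.
\end{lemma}
\begin{proof}
In a chain, the equations $x_2\wedge y\approx x_1\wedge x_3$ and $x_2\vee y\approx x_1\vee x_3$ say that $(x_2,y)$ is a permutation of $(x_1,x_3)$. So they determine $y$. Any explicit definition $p(x_1,x_2,x_3)$ of $y$ is a Mal'tsev operation.
\end{proof}

In the rest of this section, $A$ is a linear continuum and $p$ is a continuous Mal'tsev operation on it. Replacing $p$ by $(p\vee(x_1\wedge x_3))\wedge(x_1\vee x_3)$, we always assume that $p(a,b,c)$ lies between $a$ and $c$. Then every non-empty interval is a subalgebra of
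\[
A_p\coloneqq(A,\wedge,\vee,p).
\]
A \emph{$p$-map} is a homomorphism from a subalgebra of $A_p$ to $A_p$, that is, an order-preserving map commuting with $p$. It is not required to be continuous. A \emph{polynomial} is a function $A\to A$ built from one variable and finitely many elements of $A$, its \emph{parameters}, by means of $\wedge$, $\vee$ and $p$.

\subsection{Simplicity and rigidity}
In the next lemma, the proof of (a) adapts Mal'tsev's argument for the openness of quotient maps~\cite{Maltsev}, and (b) is then an instance of Fleischer's Lemma~\cite{Fleischer}.

\begin{lemma}\label{l:simple}
The following statements hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{s:cong} Every congruence on an interval $J$ of $A_p$ is either equality or $J^2$. So a $p$-map on $J$ is injective or constant.
\item\label{s:rel} A subalgebra of $A_p^2$ that projects onto both factors is either $A^2$ or the graph of a bijective $p$-map.
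\item\label{s:poly} If $a\neq b$ and $c,d\in A$, some polynomial $q$ satisfies $q(a)=c$ and $q(b)=d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $K$ be a class of a congruence $\equiv$ with more than one element. Classes of lattice congruences are convex, so $K$ has an interior point $u$. Let $z\in J$ be in the closure of $K$. As $p(u,z,z)=u$, there is a neighbourhood $V$ of $z$ in $J$ with $p(u,V,V)\subseteq K$. Pick $v\in V\cap K$. For every $z'\in V$,
\[
z'=p(v,v,z')\equiv p(u,v,z')\in K.
\]
Hence $V\subseteq K$. So $K$ is closed and open in $J$, and therefore $K=J$.

(b) Let $R$ be such a subalgebra, with fibres $R_a\coloneqq\{b\mid(a,b)\in R\}$. If $(a,b)$, $(a',b)$ and $(a',b')$ lie in $R$, applying $p$ gives $(a,b')\in R$. Thus, fibres that meet are equal, and the relation $R_a\cap R_{a'}\neq\emptyset$ is a congruence on $A_p$. If it is $A^2$, then $R=A^2$. Otherwise, by~(a), the fibres are pairwise disjoint. The same holds with the factors exchanged, and the statement follows.

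(c) The pairs $(q(a),q(b))$ form a subalgebra of $A_p^2$ containing the diagonal and $(a,b)$. By~(b), it is $A^2$.
\end{proof}

\begin{lemma}[Automatic Continuity]\label{l:cont}
Let $a<b$, and let $S$ be a dense subalgebra of $([a,b],\wedge,\vee,p)$ containing $a$ and $b$. Every $p$-map $h$ on $S$ extends to a continuous $p$-map on $[a,b]$. In particular, every $p$-map on an interval is continuous.
\end{lemma}
\begin{proof}
Let $R$ be the closure of the graph of $h$ in the compact space $[a,b]\times[h(a),h(b)]$. Then $R$ is closed under $p$, its fibres $R_x$ are non-empty and compact for $x\in[a,b]$, and $\max R_x\leq\min R_{x'}$ whenever $x<x'$. It suffices to show that each fibre is a singleton, since a function between compact Hausdorff spaces with closed graph is continuous.

Let $a\leq c<b$ and $s\coloneqq\max R_c$. For \emph{any} choice of points $z_x\in R_x$, we have $z_x\to s$ as $x$ tends to $c$ from the right. Indeed, every cluster point lies in $R_c$ and is at least $s$. Now let $r\in R_c$. Applying $p$ to $(x,z_x)$, $(c,s)$ and $(c,r)$ shows that $p(z_x,s,r)\in R_x$. So $p(z_x,s,r)$ tends to $s$. By continuity, it also tends to $p(s,s,r)=r$. Hence $r=s$. For $c=b$, take $s\coloneqq\min R_b$ and let $x$ tend to $b$ from the left.
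\end{proof}

\begin{proposition}[Rigidity]\label{p:rigid}
Two $p$-maps on an interval that agree at two distinct points are equal.
\end{proposition}
\begin{proof}
Let $g,h$ be $p$-maps on $J$ that agree at $a<b$. If one of them is constant, then the other is not injective, and $g=h$ by Lemma~\ref{l:simple}\ref{s:cong}. So we may assume that both are strictly increasing. They are continuous by Lemma~\ref{l:cont}.

Let $c\in J$, and let $K$ be the smallest interval containing $a,b,c$. The compact intervals $g(K)$ and $h(K)$ have the same least element or the same greatest element, so one contains the other. Say $g(K)\subseteq h(K)$. Then $\phi\coloneqq h^{-1}\circ g\colon K\to K$ is a $p$-map fixing $a$ and $b$. For each $x\in K$, the sequence $\phi^n(x)$ is monotone, and so it has a limit $\psi(x)$. Since $p$ is continuous, $\psi$ is a $p$-map on $K$. It fixes $a$ and $b$, hence it is injective. As $\psi\circ\phi=\psi$, the map $\phi$ is the identity. Thus $g(c)=h(c)$.
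\end{proof}

\begin{corollary}[Two-point Interpolation]\label{c:twopoint}
Let $A$ be a continuous chain on $\I$ that has a Mal'tsev term and is generated by any two distinct elements. For $u\in A^{\x}$, put $S_u\coloneqq\{e\}$ if $u=\e\in D$, and $S_u\coloneqq\I$ if $u\notin D$. Then $S_u$ is the set of values of terms at $u$. Moreover, if $u\neq v$, every element of $S_u\times S_v$ is of the form $(t(u),t(v))$ for some term $t$.
\end{corollary}
\begin{proof}
The values of terms at $u$ form the subalgebra generated by the coordinates of $u$. It is a singleton exactly when $u\in D$, and otherwise it is $\I$.

The pairs $(t(u),t(v))$ form a subalgebra $R$ of $A^2$ with projections $S_u$ and $S_v$. If one of these is a singleton, then $R=S_u\times S_v$. If not, by Lemma~\ref{l:simple}\ref{s:rel}, either $R=\I^2$ or $R$ is the graph of a bijective $p$-map. Such a map fixes $0$ and $1$, so it is the identity by Proposition~\ref{p:rigid}. This would give $u=v$.
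\end{proof}

\subsection{Finitely generated dense subalgebras}
The Beth property only allows us to eliminate finitely many variables at a time. To combine it with rigidity, we need the following result. Its proof uses the horseshoe construction familiar from interval dynamics.

\begin{theorem}\label{t:fingen}
If $A=\I$, then $A_p$ has a finitely generated dense subalgebra.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:simple}\ref{s:poly}, each of the intervals $[\frac15,\frac25]$ and $[\frac35,\frac45]$ is mapped onto $\I$ by a polynomial. Let $F$ be a finite set containing the parameters of these two polynomials. For $F\subseteq S\subseteq\I$, let $P(S)$ be the set of polynomials with parameters in $S$. Call a compact interval $K$ \emph{$S$-full} if $\tau(K)=\I$ for some $\tau\in P(S)$. Recall that, if a continuous image of $K$ contains a compact interval $L$, then some compact subinterval of $K$ is mapped exactly onto $L$. We have:
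\begin{enumerate}[label=(\roman*)]
\item\label{f:cover} If $\tau\in P(S)$ and $\tau(K)$ contains an $S$-full interval, then $K$ is $S$-full.
\item\label{f:split} Every $S$-full interval contains infinitely many pairwise disjoint $S$-full intervals.
\end{enumerate}
Item~\ref{f:cover} follows by composing polynomials. For~\ref{f:split}, if $\tau(K)=\I$, choose subintervals of $K$ that $\tau$ maps onto $[\frac15,\frac25]$ and $[\frac35,\frac45]$. They are disjoint and $S$-full, and the construction can be repeated inside one of them.

Let $T$ be the set of points $d$ with the following property: for every neighbourhood $V$ of $d$ and every $F$-full interval $K$, there are an $F$-full interval $K'\subseteq K$ and $t\in P(F)$ such that $t(K')\subseteq V$. Constant polynomials show that $F\subseteq T$.

It is enough to prove that $T=\I$. Indeed, let $V_1,V_2,\ldots$ be a base of non-empty open sets. We can then choose $F$-full intervals $K_1\supseteq K_2\supseteq\cdots$ and $t_n\in P(F)$ with $t_n(K_n)\subseteq V_n$. For $c\in\bigcap_n K_n$, the subalgebra generated by $F\cup\{c\}$ meets every $V_n$.

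Let $Y$ be the closed set of points all of whose neighbourhoods contain a $T$-full interval.

\begin{claim*}
$Y\subseteq T$.
\end{claim*}
\begin{proof}[Proof of Claim]
Let $V$ be a neighbourhood of $d\in Y$, and let $K$ be $F$-full. Choose a $T$-full interval $L\subseteq V$. There are a term $q$ of $A_p$ and $d_1,\ldots,d_n\in T$ such that $x\mapsto q(x,d_1,\ldots,d_n)$ maps $L$ onto $\I$. By uniform continuity, the points $d_i$ have neighbourhoods $U_i$ such that moving each $d_i$ within $U_i$ changes the values of this function by less than $\frac15$.

Applying the definition of $T$ successively to $d_1,\ldots,d_n$, we find an $F$-full interval $K'\subseteq K$ and $t_1,\ldots,t_n\in P(F)$ with $t_i(K')\subseteq U_i$ for all $i$. Take $\tau\in P(F)$ with $\tau(K')=\I$, and a compact interval $K''\subseteq K'$ with $\tau(K'')=L$. The polynomial
\[
x\mapsto q(\tau(x),t_1(x),\ldots,t_n(x))
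\]
belongs to $P(F)$, and on $K''$ it takes a value below $\frac15$ and a value above $\frac45$. By~\ref{f:cover}, $K''$ is $F$-full. Since $K''\subseteq K$ and $\tau(K'')\subseteq V$, we get $d\in T$.
\end{proof}

The lengths of infinitely many disjoint intervals in $\I$ tend to $0$. So, by~\ref{f:split} and compactness, every $T$-full interval meets $Y$. By~\ref{f:split} again, it contains infinitely many points of $Y$. In particular, $Y$ is non-empty and has no isolated points.

Suppose that $u\notin Y$, and let $v$ be a point of $Y$ nearest to $u$. We treat the case $u<v$, the other being symmetric. Then $[u,v]\cap Y=\{v\}$, so $Y$ accumulates at $v$ from the right. As $p(u,v,v)=u$, there is $z\in Y$ with $z>v$ and $p(u,v,z)<v$. The open interval $(v,z)$ meets $Y$, hence it contains a $T$-full interval. By the Claim, the polynomial $x\mapsto p(x,v,z)$ belongs to $P(T)$. It sends $u$ below $v$ and sends $v$ to $z$, so the image of $[u,v]$ contains $[v,z]$. By~\ref{f:cover}, $[u,v]$ is $T$-full. But it contains only one point of $Y$, a contradiction. Therefore $Y=\I$, and $T=\I$ by the Claim.
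\end{proof}

\section{The logics $\vDash_{I_E}$}\label{s:logics}
We now realise each case of Theorem~\ref{t:main}\ref{m:class} in a finite signature. Fix a closed set $E\subseteq\I$. An \emph{$E$-function} is a continuous function $f\colon\I^{\x}\to\I$ such that $f(\e)=e$ for all $e\in E$.

Write $[r]\coloneqq\max\{0,\min\{1,r\}\}$ for $r\in\R$. Let $d_E(a)$ be the distance from $a$ to $E$, with $d_\emptyset(a)\coloneqq1$. Given a sequence $(a_n)$ in $\I$, let $b_1\coloneqq a_1$, and let $b_{n+1}$ be the point of $[b_n-2^{-n},b_n+2^{-n}]$ nearest to $a_{n+1}$. Set
\[
\lambda(a_1,a_2,\ldots)\coloneqq\lim_n b_n.
\]
The convergence is uniform, so $\lambda$ is continuous. Moreover, $\lambda(a_1,a_2,\ldots)=\lim_n a_n$ whenever $|a_{n+1}-a_n|\leq2^{-n}$ for all $n$. Limit operations of this kind come from~\cite{HNN,Abbadini}, see also~\cite{AMS}.

\begin{definition}
The continuous chain $I_E$ is $\I$ with the operations $\wedge$, $\vee$, $\lambda$, and
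\[
\frac{a+b}{2},\qquad m(a,b,c)\coloneqq[a-b+c],\qquad [a+d_E(a)],\qquad [a-d_E(a)].
\]
\end{definition}

\begin{proposition}\label{p:IE}
The following statements hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ie:terms} $E(I_E)=E$, and the term functions of $I_E$ are precisely the $E$-functions.
\item\label{ie:delta} The standard $\delta$-algebra has the same term functions as $I_\emptyset$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The last two operations both fix $a$ exactly when $a\in E$, and the others are idempotent. So $E(I_E)=E$, and all term functions are $E$-functions.

A subalgebra is closed under limits and midpoints, hence it is an interval $[a,b]$. If $a<b$, then $m(b,a,b)\leq b$ forces $b=1$, and $m(a,b,a)\geq a$ forces $a=0$. Since $m$ is a Mal'tsev operation, Corollary~\ref{c:twopoint} applies. It shows that an $E$-function $f$ agrees with a term function at any two given points. By Theorem~\ref{t:stone}, there are terms $t_n$ uniformly within $2^{-n-1}$ of $f$. Then $f=\lambda(t_1,t_2,\ldots)$.

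(b) This is essentially the description of free $\delta$-algebras in~\cite{Isbell,MR}; we include a proof. Every element of $\I$ is the value of a constant term, namely $\delta$ applied to its binary digits. Also, $m(a,b,c)=(a\oplus(c\ominus b))\ominus(b\ominus c)$, where $a\ominus b\coloneqq\neg(\neg a\oplus b)$. As in~(a), the term functions are therefore uniformly dense in $\C(\I^{\x},\I)$.

Given a continuous $f$, put $f_0\coloneqq(1+f)/3$. If $f_{n-1}$ has values in $[\frac13,\frac23]$, choose a term $t_n$ within $\frac16$ of $2f_{n-1}-\frac12$. Then $f_n\coloneqq2f_{n-1}-t_n$ again has values in $[\frac13,\frac23]$. Since $f_0=\sum_{i\leq n}2^{-i}t_i+2^{-n}f_n$ for all $n$, we have $f_0=\delta(t_1,t_2,\ldots)$. Finally, $f=g\oplus g\oplus g$ where $g\coloneqq f_0\ominus\frac13$.
\end{proof}

\section{The Beth definability property}\label{s:beth}
We first show that the Beth property determines the space of truth values. Next we determine the subalgebras, then the algebraic sets, and finally the term functions.

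\subsection{The space of truth values}

\begin{proposition}\label{p:compact}
If $A$ is a continuous chain and $\vDash_A$ has the Beth property, then $A$ is compact.
\end{proposition}
\begin{proof}
Let $p$ be a Mal'tsev term as in Section~\ref{s:maltsev}.

\begin{claim*}
Every non-constant endomorphism $g$ of $A$ is an automorphism.
\end{claim*}
\begin{proof}[Proof of Claim]
By Lemmas~\ref{l:simple} and~\ref{l:cont}, $g$ is injective and continuous. So the subalgebra $S\coloneqq g(A)$ is an interval with more than one point. Suppose that some element of $A\setminus S$ lies above $S$; the case of an element below $S$ is symmetric. Let $b\coloneqq\sup S$, and pick $a\in S$ with $a<b$.

For all $c\geq b$ in some neighbourhood of $b$, we have $p(a,b,c)<b$. For such a $c$, the map $x\mapsto p(a,x,c)$ sends $[a,b]$ onto a set containing $[b,c]$. Hence $[a,c]\subseteq\gen{S\cup\{b,c\}}$. By Proposition~\ref{p:rigid}, two homomorphisms $\gen{S\cup\{b,c\}}\to A$ that agree on $S$ agree on $[a,c]$. Lemma~\ref{l:beth}\ref{b:gen} gives $b,c\in S$. In particular $b\in S$, so $b$ is not the greatest element of $A$, and we can take $c>b$. This contradicts the definition of $b$.
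\end{proof}

By Theorem~\ref{t:noble}, it suffices to separate any two disjoint non-empty closed sets $C_0,C_1\subseteq A^{\z}$ by open sets. Fix $a_0<a_1$ in $A$ and consider the closed set
\[
G\coloneqq(C_0\times\{a_0\})\cup(C_1\times\{a_1\})\subseteq A^{\z,y}.
\]
Introduce variables $\x=\{x_a\mid a\in A\}$, so that points of $A^{\x}$ are functions $A\to A$. Let $\Sigma(\x,\z,y)$ consist of all the equations that hold on $\{\mathrm{id}\}\times G$.

We first show that, if $(\mathrm{id},v)$ solves $\Sigma$, then $v\in G$. Suppose that $v\notin G$. There are finitely many conditions on a point $\xi\in A^{\z,y}$, each of the form $\xi_i>c$ or $\xi_i<c$, such that $v$ satisfies all of them and each point of $G$ violates at least one. For each condition, Lemma~\ref{l:simple}\ref{s:poly} gives a polynomial $q$ with $q(c)=a_0$ and $q(v_i)=a_1$. Form $q(\xi_i\vee c)$ in the first case and $q(\xi_i\wedge c)$ in the second. The meet of these functions is at most $a_0$ on $G$ and equals $a_1$ at $v$. Replacing each parameter $a$ by $x_a$ turns this meet into a term $t$. The inequality $t\leq x_{a_0}$ belongs to $\Sigma$ and fails at $(\mathrm{id},v)$.

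Now let $(g,v)$ be any solution of $\Sigma$. Since $\Sigma$ contains the operation tables of $A$, written in the variables $\x$, the map $g$ is an endomorphism. If $g$ is constant, the inequalities $x_{a_0}\leq y\leq x_{a_1}$ determine the value of $y$. Otherwise $g$ is an automorphism, so $(\mathrm{id},g^{-1}\circ v)$ is a solution, and $g^{-1}\circ v\in G$. As $G$ is the graph of a partial function, the value of $y$ is again determined by those of $\x$ and $\z$.

By the Beth property, $\Sigma\vDash_A y\approx s$ for some term $s(\x,\z)$. The continuous function $s(\mathrm{id},-)\colon A^{\z}\to A$ equals $a_0$ on $C_0$ and $a_1$ on $C_1$. So $C_0$ and $C_1$ have disjoint neighbourhoods.
\end{proof}

Compact spaces with a continuous Mal'tsev operation are subject to strong restrictions, cf.~\cite{Uspenskij}. For linear continua there is a short direct argument.

\begin{lemma}\label{l:interval}
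A compact linear continuum $A$ with a continuous Mal'tsev operation is order isomorphic to $\I$.
\end{lemma}
\begin{proof}
Take $p$ as in Section~\ref{s:maltsev}. For $a<b$, call $c\in[a,b]$ a \emph{midpoint} of $a,b$ if $p(a,c,b)=c$. The map $p(a,-,b)$ exchanges $a$ and $b$. So midpoints exist by connectedness, and they lie strictly between $a$ and $b$.

Choose a countable set $S$ that contains both endpoints of $A$ and a midpoint of any two of its elements. By compactness and the continuity of $p$, the closure of $S$ also contains a midpoint of any two of its elements. If some point lay outside this closure, the nearest points of the closure on either side would have no midpoint in it. Hence $S$ is dense and $A$ is separable.
\end{proof}

\subsection{Algebraic sets}\label{ss:alg}
Throughout this subsection, $A$ is a continuous chain on $\I$ whose logic has the Beth property in finitely many variables. We fix a Mal'tsev term $p$ as in Section~\ref{s:maltsev}, and write $E\coloneqq E(A)$.

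\begin{proposition}\label{p:twogen}
Any two distinct elements generate $A$.
\end{proposition}
\begin{proof}
Let $a\neq b$ and $c\in\I$. By Theorem~\ref{t:fingen}, there is a finite set $F$ containing $0,1,c$ such that $B\coloneqq\gen{\{a,b\}\cup F}$ is dense. Any two homomorphisms $B\to A$ extend to $p$-maps on $\I$ by Lemma~\ref{l:cont}. If they agree at $a$ and $b$, they are equal by Proposition~\ref{p:rigid}. So $c\in\gen{\{a,b\}}$ by Lemma~\ref{l:beth}\ref{b:gen}.
\end{proof}

Thus Corollary~\ref{c:twopoint} applies to $A$, and we use it below to prescribe the values of terms at pairs of points.

\begin{lemma}\label{l:sep}
Let $w\in A^{\x}\setminus D$. The family of sets from which $w$ is separated contains $D$, is closed under subsets and finite unions, and contains every compact set disjoint from $D\cup\{w\}$. In particular, the union of two algebraic sets is algebraic.
\end{lemma}
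\begin{proof}
There are terms with different values at $w$, and any two terms agree on $D$. So $w$ is separated from $D$.

Suppose that $s\approx t$ holds on $X$ and fails at $w$. The points $(s(w),w)$ and $(t(w),w)$ are distinct and lie outside $D$, so some term $q$ sends them to $0$ and $1$, respectively. Replacing $s$ and $t$ by $q(s,\x)$ and $q(t,\x)$, we may assume that $s(w)=0$ and $t(w)=1$. If $s_1\approx t_1$ and $s_2\approx t_2$ are such equations for $X_1$ and $X_2$, then $t_1\wedge t_2\leq s_1\vee s_2$ holds on $X_1\cup X_2$ and fails at $w$.

If $v\notin D\cup\{w\}$, choose terms with $s(v)=t(w)=0$ and $t(v)=s(w)=1$. Then $s\leq t$ holds on a neighbourhood of $v$ and fails at $w$. A compact set disjoint from $D\cup\{w\}$ is covered by finitely many such neighbourhoods.
\end{proof}

If $E=\emptyset$, this already shows that all closed sets are algebraic. If $E\neq\emptyset$, a difficulty remains. All terms agree on $D$, so no strict inequality is available there, and it is not clear that a non-trivial equation can hold on a neighbourhood of $D$. The next lemma constructs a sparse set of triples near $D$ that satisfies many equations. We then use the Beth property to transfer these equations to neighbourhoods of $D$. Interiors and neighbourhoods are taken relative to $\I$.

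\begin{lemma}\label{l:sparse}
Suppose that $E\neq\emptyset$. There are finite sets $F_1,F_2,\ldots\subseteq\I^3$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{sp:cover} for each $M$, the interiors of the intervals $[a,b]$ with $(a,b,u)\in F_M$ cover $E$;
\item\label{sp:sep} each $w\in\I^3\setminus D$ is separated from $\bigcup_{M\geq M_0}F_M$ for some $M_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: a doubling relation.} Let $Q$ be the set of triples $(a,b,u)$ such that
\[
\big(a\leq b\leq u\ \text{ and }\ p(a,b,u)=b\big)\quad\text{or}\quad\big(u\leq a\leq b\ \text{ and }\ p(u,a,b)=a\big).
\]
It is algebraic by Lemma~\ref{l:sep}. By the Mal'tsev identities, no triple $(0,1,u)$ belongs to $Q$, and $(a,a,u)\in Q$ only if $u=a$. Hence
\begin{equation}\label{eq:Q}
(a,b,u)\in Q\setminus D\ \Longrightarrow\ (a,b)\notin D\cup\{(0,1)\}.
\end{equation}
Moreover, given $e\in\I$ and $\varepsilon>0$, all $a\leq b$ sufficiently near $e$ admit a $u$ with $|u-e|<\varepsilon$ and $(a,b,u)\in Q$. To see this when $e<1$, fix $c\in\I$ with $e<c<e+\varepsilon$. For $a\leq b$ near $e$, we have $b<c$ and
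\[
p(a,b,b)=a\leq b<p(a,b,c),
\]
because $p(e,e,c)=c$. So $p(a,b,u)=b$ for some $u\in[b,c]$. When $e=1$, take $c$ slightly below $1$ and use the second alternative in the same way.

\smallskip
\emph{Step 2: approximations to the pair $(0,1)$.} For each $v\in\I^2$ outside $D\cup\{(0,1)\}$, there are binary terms $s,t$ with $s(0,1)<t(0,1)$ and $s(v)>t(v)$. By second countability, we can choose terms $s_n,t_n$, for $n\geq1$, such that $s_n(0,1)<t_n(0,1)$ and the open sets $\{s_n>t_n\}$ cover the complement of $D\cup\{(0,1)\}$. Put $W_0\coloneqq\I^2$ and, for $N\geq1$,
\[
W_N\coloneqq\bigcap_{n\leq N}\{s_n\leq t_n\},\qquad Z_N\coloneqq\bigcup_{n\leq N}\{s_n\geq t_n\}.
\]
These sets are algebraic. The sets $W_N$ decrease to $D\cup\{(0,1)\}$, while $W_N\cup Z_N=\I^2$ and $(0,1)\notin Z_N$.

Call a pair of ternary terms $r=(r',r'')$ an \emph{enlargement} if $r'\leq x_1$ and $r''\geq x_2$ hold everywhere. For $w\in\I^3\setminus D$, take terms with $s(w)=0$ and $t(w)=1$. The enlargement $(s\wedge x_1,t\vee x_2)$ sends $w$ to $(0,1)$, and so, for each $N$, it sends a neighbourhood of $w$ outside $Z_N$. By second countability, there are enlargements $r_1,r_2,\ldots$ such that
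\begin{equation}\label{eq:enl}
\text{for all $w\in\I^3\setminus D$ and $N\geq1$, there is $j$ with $r_j(w)\notin Z_N$.}
\end{equation}

\smallskip
\emph{Step 3: the sets $F_M$.} Call a triple $w=(a,b,u)\in Q$ \emph{$M$-good} if there is $N\in\{0,\ldots,M\}$ such that $(a,b)\in W_N$ and
\[
\text{either}\quad N=M\quad\text{or}\quad r_j(w)\notin W_{N+1}\ \text{ for all }j\leq M.
\]
We show that each $e\in E$ is interior to $[a,b]$ for some $M$-good triple $(a,b,u)$. Let $N\leq M$ be the largest integer such that $e$ has arbitrarily short neighbourhoods $[a,b]$ with $(a,b)\in W_N$. By Step~1, these pairs extend to triples $w=(a,b,u)\in Q$ arbitrarily near $\e$. If $N=M$, any such triple is $M$-good.

If $N<M$, there is $\eta>0$ such that no neighbourhood $[a',b']$ of $e$ of length less than $\eta$ has $(a',b')\in W_{N+1}$. Since $e\in E$, we have $r_j(\e)=(e,e)$. So, for $w$ sufficiently near $\e$ and all $j\leq M$, the interval with endpoints $r_j(w)$ has length less than $\eta$. It contains $[a,b]$, hence it is a neighbourhood of $e$. Therefore $r_j(w)\notin W_{N+1}$, and $w$ is $M$-good.

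As $E$ is compact, there is a finite set $F_M$ of $M$-good triples satisfying~\ref{sp:cover}.

\smallskip
\emph{Step 4: proof of~\ref{sp:sep}.} Let $w=(a,b,u)\notin D$. If $w\notin Q$, we are done, because $Q$ is algebraic and contains every $F_M$. Otherwise, by~\eqref{eq:Q}, there is $L\geq1$ with $(a,b)\notin W_L$. By~\eqref{eq:enl}, there is $j$ with $r_j(w)\notin Z_L$. So $w$ lies outside the algebraic set
\[
H\coloneqq(W_L\times\I)\cup r_j^{-1}(Z_L).
\]
It remains to check that $F_M\subseteq H$ for all $M\geq\max\{j,L\}$. Let $w'\in F_M$, and let $N$ witness that $w'$ is $M$-good. If $N\geq L$, then $w'\in W_L\times\I$. If $N<L$, then $N<M$, and so $r_j(w')\notin W_{N+1}$. Since $W_L\subseteq W_{N+1}$, it follows that $r_j(w')\in Z_L$.
\end{proof}

\begin{lemma}\label{l:nbhd}
Let $k\geq1$ be finite. Each $v\in\I^k\setminus D$ is separated from an open set containing $D$.
\end{lemma}
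\begin{proof}
If $E=\emptyset$, take the empty set. Otherwise, let $F_1,F_2,\ldots$ be as in Lemma~\ref{l:sparse}. By compactness of $E$, there is a strictly decreasing sequence $\ell_M\to0$ with the following property: for each $e\in E$, there is $(a,b,u)\in F_M$ such that $[a,b]$ contains all points of $\I$ within $4\ell_M$ of $e$.

Let $\rho(\xi)$ be the distance from $\xi\in\I^k$ to $D$ in the maximum metric. A \emph{cell of level $M$} is a non-empty set of the form
\[
C_{M,i}\coloneqq\{\xi\in\I^k\mid \ell_{M+1}\leq\rho(\xi)\leq\ell_M,\ \ i\ell_M\leq\xi_1\leq(i+1)\ell_M\},
\]
where $i\geq0$ is an integer. Cells are compact and disjoint from $D$, and there are finitely many of each level.

Given a cell $C$ of level $M$, pick $e\in E$ such that $\e$ is within $\ell_M$ of some point of $C$. For all $\xi\in C$ and $j\leq k$, we have $|\xi_1-e|\leq2\ell_M$ and $|\xi_j-\xi_1|\leq2\rho(\xi)\leq2\ell_M$. So we can choose $w_C=(a,b,u)\in F_M$ such that
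\begin{equation}\label{eq:hull}
a\leq\xi_j\leq b\quad\text{for all $\xi\in C$ and $j\leq k$.}
\end{equation}

Divide the cells $C_{M,i}$ into four classes according to the parities of $M$ and $i$. The cells in each class are pairwise disjoint. Fix a class. Let $X_n$ be the union of its cells $C$ of level at least $n$, and let $G_n\subseteq\I^{k+3}$ be the union of the corresponding sets $C\times\{w_C\}$.

\begin{claim*}
Each $(\xi,w)\in\I^{k+3}\setminus D$ is separated from $G_n$ for some $n$.
\end{claim*}
\begin{proof}[Proof of Claim]
If $w\notin D$, use Lemma~\ref{l:sparse}\ref{sp:sep} in the last three variables $y_1,y_2,y_3$. If $w=\e\in D$, then $\xi_j\neq e$ for some $j$. So one of the inequalities $y_1\leq x_j\leq y_2$ fails at $(\xi,w)$, whereas both hold on $G_1$ by~\eqref{eq:hull}.
\end{proof}

The set $G\coloneqq D\cup G_1$ is the graph of a partial function from $\I^k$ to $\I^3$. It is algebraic. Indeed, a point outside $G$ is separated from some $G_n$ by the Claim. By Lemma~\ref{l:sep}, it is also separated from $D$ and from the compact set $G_1\setminus G_n$, and hence from $G$.

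By Lemma~\ref{l:beth}\ref{b:tuple}, there is a triple $t$ of $k$-ary terms with constant value $w_C$ on each cell $C$ of the class. Since $(v,t(v))\notin D$, the Claim gives an equation that holds on some $G_n$ and fails at $(v,t(v))$. Substituting $t$ for $(y_1,y_2,y_3)$, we see that $v$ is separated from $X_n$.

This holds for each of the four classes. By Lemma~\ref{l:sep}, for some $n$ the point $v$ is separated from the union of $D$ and all cells of level at least $n$. This union contains the open set $\{\rho<\ell_n\}$.
\end{proof}

\begin{theorem}\label{t:algebraic}
For every non-empty set $\x$, the algebraic subsets of $\I^{\x}$ are precisely the closed sets containing $D$.
\end{theorem}
\begin{proof}
Let $C\supseteq D$ be closed and $v\notin C$. There is a projection $\pi$ onto a finite non-empty set of coordinates with $\pi(v)\notin\pi(C)$. The set $\pi(C)$ is compact and contains $D$. By Lemma~\ref{l:nbhd}, $\pi(v)$ is separated from an open set $U\supseteq D$. By Lemma~\ref{l:sep}, it is also separated from $\pi(C)\setminus U$, and hence from $\pi(C)$. The same equation separates $v$ from $C$. The converse was observed in Section~\ref{s:prel}.
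\end{proof}

\subsection{The classification}
We can now assemble the proof. The implications after the first are short, and follow the familiar pattern of~\cite[\S 4]{Reggio} and~\cite{BH}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
\ref{m:beth}$\Rightarrow$\ref{m:class}. By Proposition~\ref{p:compact} and Lemmas~\ref{l:maltsev} and~\ref{l:interval}, we may assume that the underlying chain is $\I$. Put $E\coloneqq E(A)$. Every term function is an $E$-function. Conversely, the graph of an $E$-function is closed and contains $D$, so it is algebraic by Theorem~\ref{t:algebraic}. By the Beth property, it is the graph of a term function.

\ref{m:class}$\Rightarrow$\ref{m:sw}. Let $X$, $B$ and $f$ be as in~\ref{m:sw}. Evaluation identifies $X$ with a closed subset of $\I^B$. If $e\in E$ and $\e\in X$, then all members of $B$ have value $e$ at this point, so $f(\e)=e$. Hence $f$ extends to a continuous function on the closed set $X\cup\{\e\mid e\in E\}$ that sends each $\e$ to $e$. By the Tietze Extension Theorem, it extends further to an $E$-function $t$. As $t$ is a term function, $f=t((b)_{b\in B})$ belongs to $B$.

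\ref{m:sw}$\Rightarrow$\ref{m:proj}. Suppose that solutions of $\Sigma(\x,\z,y)$ that agree on $\x$ agree on $y$. The solution set is compact. So its projection to $A^{\x,y}$ is the graph of a continuous function $f\colon X\to A$, with $X\subseteq A^{\x}$ compact. The restrictions to $X$ of term functions form a subalgebra $B$ of $\C(X,A)$ that separates points. If all its members take the value $e$ at $u\in X$, then $u=\e$ and $e\in E(A)$. The constant assignment $e$ then solves $\Sigma$, so $f(u)=e$. By~\ref{m:sw}, $f\in B$, which gives an explicit definition of $y$.

\ref{m:proj}$\Rightarrow$\ref{m:es}. Let $B\subseteq C$ be the image of an epimorphism with codomain $C$, and suppose that $c\in C\setminus B$. Enumerate $B$ by $\x$, name $c$ by $y$, and enumerate the rest of $C$ by $\z$. Let $\Sigma$ consist of all the equations that this tuple satisfies in $C$. Its solutions in $A$ are the homomorphisms $C\to A$, and these are determined by their restrictions to $B$. By~\ref{m:proj}, there is a term $t(\x)$ such that every homomorphism $C\to A$ identifies $c$ with $t((b)_{b\in B})\in B$. These homomorphisms separate the elements of $C$, so $c\in B$, a contradiction.

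\ref{m:es}$\Rightarrow$\ref{m:beth}. Suppose that the solution set $G$ of $\Sigma(\x,y)$ is the graph of a partial function. Let $C$ be the subalgebra of $A^G$ generated by all the coordinate functions, and $B$ the subalgebra generated by those in $\x$. A homomorphism $C\to A$ sends the coordinate functions to a solution of $\Sigma$, so it is determined by its restriction to $B$. Thus the inclusion $B\to C$ is an epimorphism in $\ISP(A)$. By~\ref{m:es}, $B$ contains the coordinate $y$, which therefore agrees on $G$ with a term in $\x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
By Theorem~\ref{t:main} and Proposition~\ref{p:IE}\ref{ie:terms}, $\vDash_A$ has the Beth property exactly when $A$ is equivalent to some $I_E$, and then $E$ corresponds to $E(A)$. Item~\ref{c:unique} follows from Proposition~\ref{p:IE}\ref{ie:delta}.

For~\ref{c:count}, $I_E$ and $I_{E'}$ are equivalent precisely when an order automorphism of $\I$ maps $E$ onto $E'$. There are $2^{\aleph_0}$ closed sets. To find as many inequivalent ones, take the union of $\{1\}$ with an increasing sequence of disjoint closed intervals converging to $1$, and choose freely which of the intervals are singletons. A finitary signature is impossible because $\delta$ is an $E$-function that depends on infinitely many variables.

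For~\ref{c:variety}, we may assume that $A=I_E$. Any algebra satisfying the identities of $A$ is a quotient of the algebra of $E$-functions on some cube $\I^{\x}$, by the kernel $\theta$ of a homomorphism. Let $Y$ be the set of points at which $f$ and $g$ agree for all $(f,g)\in\theta$. It suffices to show that any $E$-functions $f,g$ that agree on $Y$ are $\theta$-related, for then the quotient embeds in $A^Y$.

The set $\{f\neq g\}$ is $\sigma$-compact and disjoint from $Y$. So it is covered by a sequence of open sets $\{f_n\neq g_n\}$ with $(f_n,g_n)\in\theta$. Consequently, the prescriptions
\[
t(u,f_1(u),f_2(u),\ldots)=f(u),\qquad t(u,g_1(u),g_2(u),\ldots)=g(u)
\]
are consistent. They define a continuous function on a union of two closed subsets of $\I^{\x}\times\I^\omega$. This union contains $\e$ for each $e\in E$, and $t(\e)=e$. By the Tietze Extension Theorem, $t$ extends to an $E$-function, that is, to a term function. Hence $f=t(\x,f_1,f_2,\ldots)$ and $g=t(\x,g_1,g_2,\ldots)$ are $\theta$-related.
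\end{proof}

In the proof of \ref{m:beth}$\Rightarrow$\ref{m:class}, infinitely many variables are needed only to obtain compactness and to define functions of infinite arity. So there is also a classification that applies to finitary languages.

\begin{corollary}\label{c:finite}
Let $A$ be a compact continuous chain. Then $\vDash_A$ has the Beth property in finitely many variables if, and only if, there are an order isomorphism $A\cong\I$ and a closed set $E\subseteq\I$ such that the term functions of finite positive arity are precisely the $E$-functions of finite positive arity. In particular, this property fails whenever $A$ has only countably many operations, all finitary.
\end{corollary}
\begin{proof}
For necessity, use Lemmas~\ref{l:maltsev} and~\ref{l:interval}, and apply Theorem~\ref{t:algebraic} to graphs of $E$-functions as before. For sufficiency, a partial function with algebraic graph is continuous, has closed domain, and sends $\e$ to $e$ for all $e\in E$. So it extends to an $E$-function. The last statement holds because the uncountably many functions $rx_1+(1-r)x_2$, for $r\in\I$, are $E$-functions.
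\end{proof}

\section{Conclusion}
For continuous chains, Beth definability is equivalent to compactness together with the Stone-Weierstrass Theorem. It determines the logic up to a single invariant, the closed set of truth values that are fixed by all connectives. The logic $\vDash_\Delta$ is the case in which this set is empty.

Connectedness cannot be omitted, as the two-element Boolean algebra shows. The total order is used throughout, most notably in the proofs of rigidity and finite generation. We do not know whether there is a comparable classification for connected topological distributive lattices, even for the square $\I^2$.

\end{document}
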